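\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{cite}
\usepackage[breaklinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Pb}{\mathbbm{P}}
\newcommand{\E}{\mathbbm{E}}
\newcommand{\Id}{\mathbbm{1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\fg}{\mathsf{g}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\title{Stationary reflected Brownian motions and the\\ Airy$_{\mathrm{stat}}$ process: a direct proof}
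\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Brownian motions on the line, each reflected from its left neighbor, with Poisson initial positions. Ferrari, Spohn and Weiss proved that the rescaled positions converge to the Airy$_{\mathrm{stat}}$ process. We give a short proof of this theorem, including the explicit formula for all finite-dimensional distributions. The joint distribution function, integrated along the diagonal, is shown to be a single finite determinant, whose limit is taken by dominated convergence. The computation takes place in the stationary model itself. It needs no determinantal point process, no analytic continuation in the density and no estimate on last passage paths.
\end{abstract}

\section{Introduction}

In 2000 Baik and Rains~\cite{BR00} found the law that governs the fluctuations of a stationary interface in the Kardar-Parisi-Zhang (KPZ) universality class. Its multi-point extension, the Airy$_{\mathrm{stat}}$ process, was obtained by Baik, Ferrari and P\'ech\'e~\cite{BFP09} from the totally asymmetric simple exclusion process (TASEP). Ferrari, Spohn and Weiss~\cite{FSW15} then derived it from one-sided reflected Brownian motions with Poisson initial data. Their result is the main theorem of the book~\cite{WFS17}, where it is Theorem~6.1, and it is the subject of this note.

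The proof in~\cite{FSW15,WFS17} reaches stationarity indirectly. The density to the left of the origin is lowered, and the system is given a random exponential shift. The resulting law is extended to a signed determinantal process on triangular arrays, whose kernel is found by biorthogonalization and analyzed by steep descent. The shift is undone, and the limit is rewritten with the help of~\cite{BCR15}. Finally the jump in density is removed. This requires an analytic continuation, as well as a bound on the exit point of the maximizing path which rests on results about spiked random matrices.

Nica, Quastel and Remenik~\cite{NQR20} later proved that the same particle system converges to the KPZ fixed point~\cite{MQR21} for general initial data. Their argument uses the directed landscape~\cite{DOV22}. Their explicit formulas concern deterministic data, so the stationary formula needs a separate derivation. For the one-point law of exponential last passage percolation, Emrah, Ferrari and Liu~\cite{EFL25} avoid the random shift, but they still continue analytically in the boundary parameters.

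We keep the density uniform and compute
\begin{equation}\label{eqIdea}
\E\Big[\min_k\big(a_k-x_{n_k}(t)\big)_+\Big]=\int_0^\infty \dd y\;\Pb\big(x_{n_k}(t)+y\le a_k\text{ for all }k\big),
\end{equation}
where $x_n(t)$ is the position of particle $n$. By It\^o's formula this quantity is a finite determinant. Row and column operations turn it into the Fredholm determinant for particles started at the origin, bordered by one row and one column. Every entry has a finite scaling limit. Since \eqref{eqIdea} is convex under a common shift of the $a_k$, its derivative converges as well, and that derivative is the joint distribution function.

Several ingredients come from earlier work. Determinants of the type in Lemma~\ref{lemMart} go back to Sch\"utz~\cite{Sch97} and Sasamoto and Wadati~\cite{SW98}, and verifying them by It\^o's formula is Warren's method~\cite{War07}, also followed in~\cite{WFS17}. The integral over $y$ in \eqref{eqIdea} is the shift of~\cite{BR00,IS04,FS06} with Lebesgue measure in place of an exponential law. Liu and Tripathi~\cite{LT26} recently derived the TASEP path-integral formula from an identity that turns finite determinants into Fredholm determinants. Section~\ref{secDet} is in the same spirit, and the familiar row by row integration of its first step can also be seen in their paper. The exponential random walk and the inclusion-exclusion expansion appear in~\cite{NQR20}. What we add is the evaluation of \eqref{eqIdea} at stationarity, in a form whose limit can be taken directly.

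The material is arranged as follows. Sections~\ref{secModel} and~\ref{secAiry} introduce the particle system and the limit process. In Section~\ref{secMain} we state the theorem and deduce it from three propositions, which are proved in Sections~\ref{secDet}, \ref{secAsy} and~\ref{secPath}. We use Burke's theorem, textbook probability, and the basic properties of Fredholm determinants~\cite{Sim05}: the series expansion, Hadamard's bound and $\det(\Id-AB)=\det(\Id-BA)$. From~\cite{FSW15,WFS17} we take only definitions.

\section{One-sided reflected Brownian motions}\label{secModel}

\subsection{Skorokhod construction}
Let $B_n$, $n\in\Z$, be independent standard Brownian motions. Let $\zeta_0=0$, and let the gaps $\zeta_n-\zeta_{n-1}$, $n\in\Z$, be exponential with rate $1$, independent of each other and of the $B_n$. The particle positions are
\begin{equation}\label{eqModel}
\begin{aligned}
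x_n(t)&=\sup_{k\le n}\{\zeta_k+Y_{k,n}(t)\},\\
Y_{k,n}(t)&=\sup_{0=\tau_{k-1}\le\tau_k\le\dots\le\tau_n=t}\ \sum_{i=k}^n\big(B_i(\tau_i)-B_i(\tau_{i-1})\big).
\end{aligned}
\end{equation}
Separating the last line of the path gives
\begin{equation}\label{eqRec}
x_n(t)=\max\Big\{x_n(0)+B_n(t),\ \sup_{0\le\tau\le t}\big(x_{n-1}(\tau)+B_n(t)-B_n(\tau)\big)\Big\}.
\end{equation}
By a \emph{finite system with drift $\rho$} we mean finitely many ordered particles, of which the leftmost is a Brownian motion with drift $\rho$ and the others obey \eqref{eqRec}. By Skorokhod's lemma the latter satisfy $x_n=x_n(0)+B_n+L_n$, where $L_n$ is continuous, nondecreasing, and grows only when $x_n=x_{n-1}$.

\subsection{Stationarity}
Burke's theorem for Brownian motion is due to Harrison and Williams~\cite{HW90}; see also~\cite[Theorem~2]{OCY01}. The queue length of these references is our gap $x_n-x_{n-1}$.

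\begin{prop}[Burke's theorem]\label{propBurke}
In \eqref{eqRec}, suppose that $x_{n-1}(t)-x_{n-1}(0)$ is a Brownian motion with drift $\rho>0$, that $x_n(0)-x_{n-1}(0)$ is exponential with rate $\rho$, and that these two and $B_n$ are independent. Then $x_n(t)-x_n(0)$ is a Brownian motion with drift $\rho$.
\end{prop}

\begin{lem}\label{lemFinite}
For $n\ge0$ the supremum over $k$ in \eqref{eqModel} is almost surely attained. The process $x_0$ is a Brownian motion with drift $1$, independent of $(\zeta_n,B_n)_{n\ge1}$. Thus $x_0,\dots,x_N$ is a finite system with drift $1$.
\end{lem}

\begin{proof}
Let $x^{\rho,M}$ be particle $0$ of the finite system with labels $-M,\dots,0$, drift $\rho$, noises $B_k$ and initial positions $\zeta_k/\rho$. By Proposition~\ref{propBurke}, applied $M$ times, it is a Brownian motion with drift $\rho$. Put $R^M=\zeta_{-M}+Y_{-M,0}$ and $y^M=\max\{R^0,\dots,R^M\}$. Iterating \eqref{eqRec} expresses $x^{\rho,M}$ as a maximum like \eqref{eqModel}, in which the drift adds between $0$ and $\rho t$ to the term $k=-M$. Hence
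\[
y^M(t)\le x^{1,M}(t)\le\max\{y^M(t),R^M(t)+t\},\qquad R^M(t)\le\tfrac12\zeta_{-M}+x^{2,M}(t).
\]
For fixed $t_0$ the variables $\sup_{t\le t_0}x^{2,M}(t)$ are identically distributed and integrable, so they are almost surely $o(M)$. Since $\zeta_{-M}/M\to-1$, we get $\sup_{t\le t_0}R^M(t)\to-\infty$. As $y^M\ge B_0$, it follows that $x_0=y^M=x^{1,M}$ on $[0,t_0]$ for all large $M$. Independence holds because $x_0$ involves only labels $k\le0$. For $n>0$ use \eqref{eqRec}.
\end{proof}

\section{The Airy\texorpdfstring{$_{\mathrm{stat}}$}{-stat} process}\label{secAiry}

Fix $r_1<\dots<r_m$ and $\vec s\in\R^m$. We write $\langle b,\phi\rangle$ for the integral of $b\phi$, $\one$ for the constant function, and $\theta_u\phi=\phi(\cdot+u)$. Let $P_k$ be multiplication by the indicator of $(s_k,\infty)$, and $\bar P_k=\Id-P_k$. With $B$ a standard Brownian motion, set
\begin{equation}\label{eqData}
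\begin{gathered}
\alpha_k(\sigma)=e^{-\frac23r_k^3-r_k\sigma}\Ai(r_k^2+\sigma),\qquad
\beta_k(\sigma)=e^{\frac23r_k^3+r_k\sigma}\Ai(r_k^2+\sigma),\\
W_k=\sqrt2\,B(r_k-r_1).
\end{gathered}
\end{equation}
From these data we form
\begin{equation}\label{eqDerived}
\begin{gathered}
f_k^*(\sigma)=-\int_\sigma^\infty\alpha_k,\qquad g_k^*(\sigma)=-\int_\sigma^\infty\beta_k,\qquad f_k=\one+f_k^*,\qquad g_k=\one+g_k^*,\\
V_{k,l}\phi(\sigma)=\E\,\phi(\sigma+W_l-W_k)\qquad(k\le l).
\end{gathered}
\end{equation}
For $\kappa>|r_k|$, Airy's integral reads
\begin{equation}\label{eqAiryInt}
\alpha_k(\sigma)=\int_{-\kappa+\I\R}\frac{\dd z}{2\pi\I}\,e^{-z^3/3-r_kz^2+\sigma z},\qquad
\beta_k(\sigma)=\int_{\kappa+\I\R}\frac{\dd z}{2\pi\I}\,e^{z^3/3+r_kz^2-\sigma z}.
\end{equation}
The integrands have Gaussian decay. Therefore
\begin{equation}\label{eqAiryBd}
|\alpha_k(\sigma)|+|\beta_k(\sigma)|\le C_\kappa e^{-\kappa\operatorname{Re}\sigma}
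\end{equation}
on every horizontal strip, and
\begin{equation}\label{eqFlow}
V_{k,l}\alpha_l=\alpha_k,\qquad V_{k,l}f_l=f_k,\qquad V_{k,l}\beta_k=\beta_l,\qquad V_{k,l}g_k=g_l .
\end{equation}

\begin{defin}[Airy$_{\mathrm{stat}}$ process, \cite{FSW15,WFS17}]\label{defStat}
Let
\begin{gather*}
K(\sigma,\sigma')=\int_0^\infty\dd u\,\alpha_1(\sigma+u)\beta_1(\sigma'+u),\qquad \mathcal R=s_1-\langle g_1^*,P_1\one\rangle,\\
\cP=\Id-\bar P_1V_{1,2}\bar P_2\cdots V_{m-1,m}\bar P_mV_{m,1},\\
G_m(\vec r,\vec s)=\mathcal R-\big\langle g_1,(\Id-\cP K)^{-1}\big(\cP f_1^*+\cP KP_1\one+(\cP-P_1)\one\big)\big\rangle .
\end{gather*}
The process $\mathcal A_{\mathrm{stat}}$ has the joint distributions
\begin{equation}\label{eqStat}
\Pb\Big(\bigcap_{k=1}^m\{\mathcal A_{\mathrm{stat}}(r_k)\le s_k\}\Big)=\sum_{i=1}^m\frac{\partial}{\partial s_i}\Big(G_m(\vec r,\vec s)\det(\Id-\cP K)_{L^2(\R)}\Big).
\end{equation}
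\end{defin}

We keep two conventions of~\cite{WFS17}. The backward heat operator $V_{m,1}$ acts by $\one\mapsto\one$ and $\theta_v\alpha_1\mapsto\theta_v\alpha_m$, and on superpositions of these. Operators are understood up to conjugation by a weight, which does not change the Fredholm series. A suitable weight is given in Section~\ref{secPath}, where we also prove that the inverse exists.

\section{Poisson initial conditions}\label{secMain}

\begin{thm}[\cite{FSW15}; Theorem 6.1 of \cite{WFS17}]\label{thmMain}
For the system \eqref{eqModel}, let
\[
X_t(r)=t^{-1/3}\big(x_{\lfloor t+2rt^{2/3}\rfloor}(t)-2t-2rt^{2/3}\big).
\]
As $t\to\infty$, the finite-dimensional distributions of $X_t$ converge to those of $\mathcal A_{\mathrm{stat}}$.
\end{thm}

One expression will describe both finite time and the limit. For $m$-tuples of functions $b=(b_k)$ and $\phi=(\phi_k)$, put
\begin{equation}\label{eqForm}
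\cH(b,\phi)=\sum_{l=1}^m(-1)^{l+1}\sum_{k_1<\dots<k_l}\big\langle b_{k_1},P_{k_1}V_{k_1,k_2}P_{k_2}\cdots V_{k_{l-1},k_l}P_{k_l}\phi_{k_l}\big\rangle .
\end{equation}
For $u,v>0$ let
\begin{equation}\label{eqEntries}
\begin{gathered}
H(u,v)=\cH(\theta_u\beta,\theta_v\alpha),\qquad \xi(u)=\cH(\theta_u\beta,f),\qquad \eta(v)=\cH(g,\theta_v\alpha),\\
c=\E\min_k(s_k-W_k)-\cH(\one,f^*)-\cH(g^*,f).
\end{gathered}
\end{equation}
Define
\begin{equation}\label{eqDelta}
\Delta(\vec s)=\det\begin{pmatrix}c&-\eta\\-\xi&\Id-H\end{pmatrix}_{\C\oplus L^2(\R_+)},\qquad
\Delta_0(\vec s)=\det(\Id-H)_{L^2(\R_+)} .
\end{equation}
The first is a Fredholm determinant over $\R_+$ with one atom adjoined.

For finite time let $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$ and introduce the Hermite functions
\begin{equation}\label{eqHermite}
\begin{aligned}
\Psi_n(x)&=e^{x-t/2}(-\partial)^np_t(x)=(1-\partial)^np_t(x-t),\\
\Phi_n(x)&=e^{t/2-x}\oint_{|w|=1}\frac{\dd w}{2\pi\I}\,\frac{e^{xw-tw^2/2}}{w^n}.
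\end{aligned}
\end{equation}
Given integers $1\le n_1<\dots<n_m$, replace the data \eqref{eqData} by
\begin{equation}\label{eqDatat}
\begin{gathered}
\alpha^t_k(\sigma)=t^{1/3}\Psi_{n_k}(t+n_k+t^{1/3}\sigma),\qquad
\beta^t_k(\sigma)=t^{1/3}\Phi_{n_k}(t+n_k+t^{1/3}\sigma),\\
W^t_k=t^{-1/3}\big(\zeta_{n_k}-\zeta_{n_1}-(n_k-n_1)\big).
\end{gathered}
\end{equation}
The objects built from them through \eqref{eqDerived} and \eqref{eqForm}--\eqref{eqDelta} carry a superscript $t$.

\begin{prop}\label{propExact}
Let $t>0$ and suppose that $a_k=t+n_k+t^{1/3}s_k$ is nondecreasing in $k$. Then
\[
\E\Big[\min_k\big(a_k-x_{n_k}(t)\big)_+\Big]=t^{1/3}\Delta^t(\vec s),\qquad
\Pb\Big(\bigcap_{k=1}^m\{Y_{1,n_k}(t)\le a_k\}\Big)=\Delta_0^t(\vec s).
\]
\end{prop}

\begin{prop}\label{propLimit}
Let $n_k=\lfloor t+2r_kt^{2/3}\rfloor$. Then $\Delta^t\to\Delta$ and $\Delta_0^t\to\Delta_0$ pointwise as $t\to\infty$. Both limits are entire functions of $\vec s$.
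\end{prop}

\begin{prop}\label{propPath}
The operator $\Id-\cP K$ is invertible, and
\[
\Delta_0(\vec s)=\det(\Id-\cP K),\qquad \Delta(\vec s)=G_m(\vec r,\vec s)\det(\Id-\cP K).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let $Z_t=\max_k(X_t(r_k)-s_k)$, and write $\vec s+y$ for $(s_k+y)_k$. For large $t$ the $n_k$ and the $a_k$ are increasing, and rounding $n_k$ changes the centering of $X_t(r_k)$ by at most $t^{-1/3}$. Propositions~\ref{propExact} and~\ref{propLimit} therefore give
\[
\E(y-Z_t)_+=\Delta^t(\vec s+y)+O(t^{-1/3})\longrightarrow\Delta(\vec s+y),\qquad y\in\R .
\]
For $y>0$ we have
\[
\frac{(-Z_t)_+-(-y-Z_t)_+}{y}\le\Id_{Z_t\le0}\le\frac{(y-Z_t)_+-(-Z_t)_+}{y}.
\]
Take expectations, let $t\to\infty$, and then let $y\downarrow0$. This yields $\Pb(Z_t\le0)\to\sum_i\partial_{s_i}\Delta(\vec s)$, which is \eqref{eqStat} by Proposition~\ref{propPath}.
\end{proof}

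\begin{remark}
The proof also shows that \eqref{eqStat} defines a process. For $m=1$ the function $\Delta$ is nonnegative, nondecreasing and convex, and $\Delta(s)=s+o(1)$ as $s\to\infty$ by \eqref{eqAiryBd}. So $\Delta'$ increases from $0$ to $1$, and each $X_t(r)$ is tight. Moreover, $\det(\Id-\cP K)$ is the joint distribution function of the Airy$_2$ process minus a parabola~\cite{PS02,BCR15}. The statements about $\Delta_0$ thus contain the limit theorem for particles started at the origin.
\end{remark}

\section{Determinantal structure}\label{secDet}

\subsection{A determinant martingale}
Fix $t>0$ and $\bar a_0\le\dots\le\bar a_N$. Let $\omega_0(x)=e^{x-t/2}$ and $\omega_j=\one$ for $j\ge1$. With $Jh(x)=-\int_x^\infty h$, put
\[
q_j=J^{N-j}\big(\omega_j\Id_{(-\infty,\bar a_j]}\big),\qquad Q_j=p_t*q_j .
\]

\begin{lem}\label{lemMart}
For the finite system with drift $0$ started at $z_0\le\dots\le z_N$,
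\begin{equation}\label{eqMart}
\E\prod_{j=0}^N\omega_j(x_j(t))\Id_{x_j(t)\le\bar a_j}=\det_{0\le i,j\le N}\big[Q_j^{(N-i)}(z_i)\big].
\end{equation}
The same holds with the label $0$ deleted throughout.
\end{lem}

\begin{proof}
For $\delta>0$ the intervals $I_j=[\bar a_j+2j\delta,\bar a_j+(2j+1)\delta]$ are disjoint and ordered. On both sides of \eqref{eqMart} replace $\Id_{(-\infty,\bar a_j]}$ by a smooth function that decreases from $1$ to $0$ within $I_j$. By dominated convergence as $\delta\downarrow0$, it suffices to prove this smoothed identity. Set
\[
U(\tau,\vec x)=\det\big[(p_{t-\tau}*q_j)^{(N-i)}(x_i)\big],\qquad 0\le\tau\le t .
\]
Each row solves the backward heat equation in its own variable, so $\partial_\tau U+\frac12\sum_i\partial_{x_i}^2U=0$. If $x_i=x_{i-1}$, the derivative of row $i$ equals row $i-1$, so $\partial_{x_i}U=0$. Hence the $\dd\tau$ and $\dd L_i$ terms in It\^o's formula for $U(\tau,\vec x(\tau))$ vanish. The derivatives of $U$ grow polynomially and $\sup_{\tau\le t}|\vec x(\tau)|$ has all moments, so this process is a martingale. Its initial value is the right side of \eqref{eqMart}.

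It remains to see that for ordered $\vec x$ only the diagonal contributes to $U(t,\vec x)$. The entry $q_j^{(N-i)}(x_i)$ vanishes if $x_i$ lies to the right of $I_j$. For $i<j$ it vanishes unless $x_i\in I_j$. Let $\pi$ be a permutation other than the identity, and $j$ the largest index it moves. Then $i=\pi^{-1}(j)$ and $\pi(j)$ are both less than $j$. A nonzero contribution would require $x_j\le\max I_{\pi(j)}<\min I_j\le x_i$, which contradicts $x_i\le x_j$.
\end{proof}

\subsection{The bordered determinant}
We first collect some identities for the functions \eqref{eqHermite}. Let $D=1+\partial$ and let $Th(x)=\E\,h(x-\zeta_1)$, with adjoint $T^*h(x)=\E\,h(x+\zeta_1)$. On functions written as $e^{-x}q(x)$, the operator $D$ differentiates $q$ and $T$ integrates $q$ from $-\infty$. The operator $T^*$ inverts $1-\partial$. We have $\Phi_n=0$ for $n\le0$, and otherwise $\Phi_n$ is $e^{t/2-x}$ times a polynomial with leading term $x^{n-1}/(n-1)!$. Put
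\[
\ff_n(x)=\int_{-\infty}^x\Psi_n=1-\int_x^\infty\Psi_n,\qquad \fg_n(x)=1-\int_x^\infty\Phi_n .
\]
Directly from \eqref{eqHermite},
\begin{equation}\label{eqLadder}
\begin{gathered}
D\Phi_n=\Phi_{n-1},\qquad D\fg_n=\fg_{n-1},\qquad T^*\Psi_n=\Psi_{n-1},\qquad T^*\ff_n=\ff_{n-1},\\
\ff_n=(1-\partial)^n\ff_0=\ff_0-\Psi_0-\dots-\Psi_{n-1},\qquad \fg_n=\one-\Phi_1-\dots-\Phi_n .
\end{gathered}
\end{equation}
A Gaussian integral gives $\langle\Phi_n,\Psi_0\rangle=\delta_{n,1}$. Since $D$ is the adjoint of $1-\partial$, it follows that for $1\le i,j\le N$,
\begin{equation}\label{eqOrth}
\langle\Phi_{N+1-i},\Psi_{N-j}\rangle=\delta_{i,j},\qquad\langle\Phi_{N+1-i},\ff_N\rangle=0,\qquad\langle\fg_N,\Psi_{N-j}\rangle=0 .
\end{equation}
In the same way $\int x\Psi_N(x)\,\dd x=t+N$, and so for every $\mu\in\R$,
\begin{equation}\label{eqMean}
\int_{-\infty}^\mu\ff_N=\int(\mu-x)_+\Psi_N(x)\,\dd x=\mu-t-N-\int_\mu^\infty(\ff_N-\one).
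\end{equation}

\begin{proof}[Proof of Proposition~\ref{propExact}]
Let $N=n_m$. For $0\le j\le N$ let $k(j)$ be the least $k$ with $n_k\ge j$, and put $\bar a_j=a_{k(j)}$. For ordered particles, the conditions $x_{n_k}\le a_k$ for all $k$ are equivalent to $x_j\le\bar a_j$ for all $j$. Denote the quantity \eqref{eqIdea} by $\Lambda$.

\medskip\noindent\emph{Step 1: integrating out the initial condition.}
Under $\dd y\otimes\Pb$ the shifted initial positions $z_j=y+\zeta_j$ have density $e^{z_0-z_N}$ on $0<z_0<\dots<z_N$. By Lemma~\ref{lemFinite} they evolve as a finite system with drift $1$. Removing the drift produces the Cameron-Martin factor $e^{-z_0}\omega_0(x_0(t))$. Lemma~\ref{lemMart} then gives
\[
\Lambda=\int_{0<z_0<\dots<z_N}\dd\vec z\;e^{-z_N}\det_{0\le i,j\le N}\big[Q_j^{(N-i)}(z_i)\big].
\]
Integration over $z_0\in(0,z_1)$ turns row $0$ into $Q_j^{(N-1)}(z_1)-Q_j^{(N-1)}(0)$. The first term is row $1$ and drops out. We repeat this with $z_1,\dots,z_{N-1}$, so that row $i<N$ becomes $-Q_j^{(N-1-i)}(0)$. The last row becomes $\int_0^\infty e^{-z}Q_j(z)\,\dd z$, and moving it to the top cancels the $N$ minus signs. With $\tilde q_j=e^{t/2-x}q_j$ we have
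\[
Q_j^{(n)}(0)=\langle\tilde q_j,\Psi_n\rangle,\qquad\int_0^\infty e^{-z}Q_j(z)\,\dd z=\langle\tilde q_j,\ff_0\rangle .
\]
By \eqref{eqLadder}, subtracting all other rows from the top row replaces $\ff_0$ by $\ff_N$. Thus
\begin{equation}\label{eqGram}
\Lambda=\det_{0\le i,j\le N}\big[\langle\tilde q_j,\phi^i\rangle\big],\qquad \phi^0=\ff_N,\quad\phi^i=\Psi_{N-i}\ \ (i\ge1).
\end{equation}
The driftless system with labels $1,\dots,N$ started at the origin has positions $Y_{1,n}(t)$. By Lemma~\ref{lemMart}, the minor $i,j\ge1$ of \eqref{eqGram} is therefore $\Pb(Y_{1,n_k}(t)\le a_k\text{ for all }k)$.

\medskip\noindent\emph{Step 2: changing the basis.}
Let $\mathcal E$ be the span of $\one$ and $x^ie^{-x}$, $0\le i<N$, and let $\chi_k=\Id_{(a_k,\infty)}$. For $b\in\mathcal E$ put $b_{[k]}=D^{N-n_k}b$, and define the linear map $\Pi b=d_m$ by
\begin{equation}\label{eqPi}
d_1=\chi_1b_{[1]},\qquad d_l=\chi_lb_{[l]}+(1-\chi_l)T^{n_l-n_{l-1}}d_{l-1}.
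\end{equation}
Let $b^j\in\mathcal E$ be $e^{t/2-x}$ times the $(N-j)$-fold primitive of $\omega_j$ with base point $\bar a_j$. With $k=k(j)$ we have $\tilde q_j=(1-\chi_k)b^j$. We claim that
\begin{equation}\label{eqClaim}
\tilde q_j=b^j-\Pi b^j .
\end{equation}
For $l<k$ we have $n_l<j$, hence $b^j_{[l]}=0$. So $d_k=\chi_kb^j_{[k]}$. For $l>k$, integration from the base point gives $T^{n_l-n_{l-1}}\chi_kb^j_{[l-1]}=\chi_kb^j_{[l]}$. Since $a_l\ge a_k$, induction in \eqref{eqPi} yields $d_l=\chi_kb^j_{[l]}$. The case $l=m$ is \eqref{eqClaim}.

Now replace $b^0,b^1,\dots,b^N$ by $\fg_N,\Phi_N,\dots,\Phi_1$. Comparing leading terms, each $b^j$ changes by a combination of $b^{j+1},\dots,b^N$. This affects neither the determinant \eqref{eqGram} nor its minor. After transposing and using \eqref{eqOrth},
\begin{equation}\label{eqBorder}
\Lambda=\det\begin{pmatrix}\tilde c&-\langle\Pi\fg_N,\Psi_{N-j}\rangle\\[2pt]
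-\langle\Pi\Phi_{N+1-i},\ff_N\rangle&\delta_{i,j}-\langle\Pi\Phi_{N+1-i},\Psi_{N-j}\rangle\end{pmatrix}_{1\le i,j\le N},
\end{equation}
where $\tilde c=\langle\fg_N-\Pi\fg_N,\ff_N\rangle$. To compute this corner, note that for $b=\one$ the recursion \eqref{eqPi} says $1-d_l=(1-\chi_l)T^{n_l-n_{l-1}}(1-d_{l-1})$. Hence $\Pi\one(x)=\Pb(x>\mu)$, where
\[
\mu=\min_k(a_k+\zeta_N-\zeta_{n_k})=t+N+t^{1/3}\min_k(s_k+W_m^t-W_k^t).
\]
We have $\langle\fg_N-\one,\ff_N\rangle=0$ by \eqref{eqOrth}, and $\E W_m^t=0$. Taking the expectation of \eqref{eqMean} thus gives
\begin{equation}\label{eqCorner}
\tilde c=t^{1/3}\,\E\min_k(s_k-W_k^t)-\langle\Pi\one,\ff_N-\one\rangle-\langle\Pi(\fg_N-\one),\ff_N\rangle .
\end{equation}

\medskip\noindent\emph{Step 3: passing to $L^2(\R_+)$ and rescaling.}
Let $\gamma_i(u)=e^{-u}u^{i-1}/(i-1)!$ be the density of $\zeta_i$. From \eqref{eqHermite} and \eqref{eqLadder},
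\[
\theta_u\Phi_N=\sum_{i=1}^N\gamma_i(u)\Phi_{N+1-i},\qquad \Psi_{N-j}=\int_0^\infty\dd v\,\gamma_j(v)\,\theta_v\Psi_N .
\]
Define $\Gamma\colon\C^{N+1}\to\C\oplus L^2(\R_+)$ by $\Gamma\vec y=(y_0,\sum_{i\ge1}y_i\gamma_i)$. The second identity writes \eqref{eqBorder} in the form $\det(\Id-M\Gamma)$. This equals $\det(\Id-\Gamma M)$, which by the first identity is
\begin{equation}\label{eqCont}
\Lambda=\det\begin{pmatrix}\tilde c&-\langle\Pi\fg_N,\theta_v\Psi_N\rangle\\[2pt]
-\langle\Pi\theta_u\Phi_N,\ff_N\rangle&\Id-\langle\Pi\theta_u\Phi_N,\theta_v\Psi_N\rangle\end{pmatrix}_{\C\oplus L^2(\R_+)}.
\end{equation}
In the same way, the minor becomes the determinant of the lower right block.

Finally, expand the factors $1-\chi_l$ in \eqref{eqPi} and substitute $x=t+n_k+t^{1/3}\sigma$ at the $k$-th stage. Then $\chi_k$ becomes $P_k$ and $(T^*)^{n_l-n_k}$ becomes $V^t_{k,l}$, so that
\[
\langle\Pi b,\phi\rangle=t^{1/3}\cH^t(\hat b,\hat\phi),\qquad \hat b_k(\sigma)=D^{N-n_k}b(x),\quad\hat\phi_k(\sigma)=(T^*)^{N-n_k}\phi(x).
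\]
By \eqref{eqLadder}, the tuples attached to $\fg_N,\Phi_N,\ff_N,\Psi_N$ are $g^t,\ t^{-1/3}\beta^t,\ f^t,\ t^{-1/3}\alpha^t$. In particular \eqref{eqCorner} reads $\tilde c=t^{1/3}c^t$. After the substitution $(u,v)\mapsto t^{1/3}(u,v)$, the operator in \eqref{eqCont} is the one defining $\Delta^t$, with its first row multiplied by $t^{1/3}$. Both assertions follow.
\end{proof}

\section{Asymptotic analysis}\label{secAsy}

The only asymptotic input besides the central limit theorem is the classical edge limit of Hermite functions. We prove it at the end of this section.

\begin{lem}\label{lemEdge}
Let $n_k=\lfloor t+2r_kt^{2/3}\rfloor$. Then $\alpha_k^t\to\alpha_k$ and $\beta_k^t\to\beta_k$ pointwise. For each $L$ there is $C$ such that $|\alpha_k^t(\sigma)|+|\beta_k^t(\sigma)|\le Ce^{-\sigma}$ for all $\sigma\ge-L$ and all large $t$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{propLimit}]
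By Lemma~\ref{lemEdge}, on each half-line $[-L,\infty)$ the functions $\alpha^t,\beta^t,f^{*,t},g^{*,t}$ converge in $L^1$ and $L^2$, and $f^t,g^t$ converge uniformly. For $k<l$ the variable $W_l^t-W_k^t$ has a rescaled gamma density. By Stirling's formula and Scheff\'e's lemma it converges in $L^1$ to the density of $W_l-W_k$. Hence the contractions $V^t_{k,l}$ converge in norm to $V_{k,l}$ on every $L^p$.

By H\"older's inequality each term of \eqref{eqForm} is at most $\|P_{k_1}b_{k_1}\|_p\|P_{k_l}\phi_{k_l}\|_{p'}$ in absolute value, where $1/p+1/p'=1$. Take $p=2$ for $H$, take $p=1$ for $\xi$ and $\cH(g^*,f)$, and take $p=\infty$ for $\eta$ and $\cH(\one,f^*)$. It follows that all these quantities converge, and that
\begin{equation}\label{eqBounds}
|H^t(u,v)|\le Ce^{-u-v},\qquad|\xi^t(u)|+|\eta^t(u)|\le Ce^{-u}.
\end{equation}
Also $\E\min_k(s_k-W_k^t)$ converges, because $W^t\to W$ in law with bounded second moments. By \eqref{eqBounds} and Hadamard's bound, the $l$-th terms of both Fredholm series are at most $C^ll^{l/2}/l!$. Dominated convergence gives the two limits.

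For analyticity, shift the integration variable at each $P_k$ in \eqref{eqForm} by $s_k$. Then $\vec s$ enters only through the arguments of $\alpha,\beta,f,g$ and of Gaussian kernels, all of which are entire. An imaginary shift multiplies the modulus of a Gaussian kernel by a constant. Together with \eqref{eqAiryBd}, this shows that the estimates above hold for the limiting data locally uniformly in $\vec s\in\C^m$. Lastly, $\E\min_k(s_k-W_k)-s_1$ is the integral of $\min\{0,y_2,\dots,y_m\}$ against a nondegenerate Gaussian density with mean $(s_k-s_1)_{k\ge2}$, so it is entire too. Both series are thus locally uniform limits of entire functions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemEdge}]
Drop the index $k$, and put $\e=t^{-1/3}$ and $\kappa=|r|+1$. By Taylor's formula,
\[
\Theta(z):=e^{t\e^2z^2/2+n\e z}(1-\e z)^n\longrightarrow e^{-z^3/3-rz^2}
\]
locally uniformly in $z$. The Fourier representation of $p_t$ gives
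\[
\alpha^t(\sigma)=\int_{-\kappa+\I\R}\frac{\dd z}{2\pi\I}\,\Theta(z)e^{\sigma z}.
\]
From $1+x\le e^x$ we obtain
\[
\frac{|\Theta(-\kappa+\I y)|}{\Theta(-\kappa)}\le\exp\Big(-\frac{\e^2y^2}{2}\Big(t-\frac{n}{(1+\e\kappa)^2}\Big)\Big)=e^{-(\kappa-r+o(1))y^2},
\]
where $o(1)$ does not depend on $y$. So for large $t$ the integrand is at most $Ce^{-\kappa\sigma}e^{-y^2/2}$ in modulus.

For $\beta^t$, let $x=t+n+\sigma/\e$ and integrate in \eqref{eqHermite} over $w=\varrho e^{-\I\e y}$ with $\varrho=1-\e\kappa$. Writing $w=1-\e z$,
\[
\beta^t(\sigma)=\int_{|y|\le\pi/\e}\frac{\dd y}{2\pi}\,\frac{w\,e^{-\sigma z}}{\Theta(z)} .
\]
For fixed $y$ we have $w\to1$ and $z\to\kappa+\I y$. On the circle,
\[
\operatorname{Re}\big(xw-\tfrac t2w^2\big)-\big(x\varrho-\tfrac t2\varrho^2\big)=-\varrho(1-\cos\e y)\big(x-t\varrho(1+\cos\e y)\big).
\]
For $\sigma\ge-L$ the last factor is at least $x-2t\varrho\ge\e^{-2}(2r+2\kappa-o(1))$. Moreover $1-\cos\e y\ge2\e^2y^2/\pi^2$. So for large $t$ this integrand is at most $Ce^{-\kappa\sigma}e^{-2y^2/\pi^2}$ in modulus. Since $\kappa\ge1$, the claimed bound follows, and dominated convergence gives the integrals \eqref{eqAiryInt}.
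\end{proof}

\section{Path-integral style formula}\label{secPath}

It remains to match $\Delta$ with Definition~\ref{defStat}. We show that $G_m$ is the Schur complement of $\Id-H$ in \eqref{eqDelta}.

\begin{proof}[Proof of Proposition~\ref{propPath}]
Let $\phi$ be one of $\one,f,f^*,\theta_v\alpha$. Expanding each $\bar P_k=\Id-P_k$ in $\cP$ and using \eqref{eqFlow}, we find
\begin{equation}\label{eqPexp}
\cP\phi_1=\sum_{l=1}^m(-1)^{l+1}\sum_{k_1<\dots<k_l}V_{1,k_1}P_{k_1}V_{k_1,k_2}\cdots P_{k_l}\phi_{k_l}.
\end{equation}
The Gaussian operator $V_{1,k_1}$ is symmetric. By \eqref{eqFlow} again,
\begin{equation}\label{eqMatch}
\langle b_1,\cP\phi_1\rangle=\cH(b,\phi)
\end{equation}
for every pair $(b,\phi)$ occurring in \eqref{eqEntries}; the integrals converge absolutely by \eqref{eqAiryBd}. Gaussian convolution preserves bounds of the form $Ce^{-\kappa|\sigma|}$. So \eqref{eqAiryBd} and \eqref{eqPexp} also give
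\begin{equation}\label{eqDecay}
|\cP\theta_v\alpha_1(\sigma)|\le C_\kappa e^{-\kappa(|\sigma|+v)}\qquad\text{for all large }\kappa .
\end{equation}

Factor $K=\mathsf A\mathsf B$, where $\mathsf A(\sigma,v)=\alpha_1(\sigma+v)$ and $\mathsf B(u,\sigma)=\beta_1(\sigma+u)$ for $u,v>0$. Let $\mathcal X=L^2(\R,e^{2\kappa_0|\sigma|}\dd\sigma)$ with $\kappa_0>|r_1|$. By \eqref{eqDecay} and \eqref{eqAiryBd}, the operators $\cP\mathsf A\colon L^2(\R_+)\to\mathcal X$ and $\mathsf B\colon\mathcal X\to L^2(\R_+)$ are Hilbert-Schmidt. By \eqref{eqMatch}, $\mathsf B\cP\mathsf A=H$. Thus $\cP K$ is trace class on $\mathcal X$ and $\det(\Id-\cP K)=\Delta_0(\vec s)$.

By Propositions~\ref{propExact} and~\ref{propLimit}, the entire function $y\mapsto\Delta_0(\vec s+y)$ is nonnegative and nondecreasing on $\R$. A real zero would force it to vanish on a half-line, hence everywhere. But it tends to $1$ as $y\to\infty$, because its kernel is $O(e^{-u-v-2y})$. So $\Delta_0(\vec s)>0$, and both $\Id-H$ and $\Id-\cP K$ are invertible.

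Let $\nu=\min_k(s_k-W_k)\le s_1$. By the definition of $\cP$ we have $\cP\one(\sigma)=\Pb(\nu<\sigma)$. Hence $(\cP-P_1)\one$ has Gaussian decay and integral $s_1-\E\nu$. Put
\[
h=\cP f_1-P_1\one=\cP f_1^*+(\cP-P_1)\one\in\mathcal X .
\]
By \eqref{eqMatch}, $\mathsf B(h+P_1\one)=\xi$. Therefore
\[
(\Id-\cP K)\big(h+\cP\mathsf A(\Id-H)^{-1}\xi\big)=h+\cP\mathsf A(\xi-\mathsf Bh)=h+\cP KP_1\one .
\]
The right side is the function to which $(\Id-\cP K)^{-1}$ is applied in $G_m$. Using \eqref{eqMatch} once more,
\[
G_m(\vec r,\vec s)=\mathcal R-\langle g_1,h\rangle-\big\langle\eta,(\Id-H)^{-1}\xi\big\rangle ,
\]
where
\[
\mathcal R-\langle g_1,h\rangle=s_1-\langle\one,h\rangle-\langle g_1^*,\cP f_1\rangle=\E\nu-\cH(\one,f^*)-\cH(g^*,f)=c .
\]
Thus $G_m=c-\langle\eta,(\Id-H)^{-1}\xi\rangle$, and Schur's formula applied to \eqref{eqDelta} gives $\Delta=G_m\Delta_0$.
\end{proof}

\end{document}
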